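\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Algebraic independence at the ends of the Markov tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov numbers, stable norm, Sturmian words, algebraic independence}

\begin{abstract}
An irrational slope determines an infinite path in the Markov tree and a family of Sturmian continued fractions with Lagrange number $3$. We prove a counterpart of the Markov Uniqueness Conjecture for these numbers: any two with different slopes are algebraically independent. We also prove that the non-quadratic limit points of the Markov fractions in $[\frac12,1]$ form an algebraically independent set. No Diophantine condition is placed on the slopes. The proof combines Mahler's method with the arithmetic of the corners of the stable norm ball of the modular torus.
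\end{abstract}
\maketitle

\section{Introduction}

The positive integer solutions of $a^2+b^2+c^2=3abc$ form a tree, and their entries, the \emph{Markov numbers} $m_{p/q}$, are indexed by the fractions in $[0,1]$. The \emph{Markov Uniqueness Conjecture} (MUC) predicts that $m_{p/q}$ determines $p/q$ \cite{Aigner}. Gaster \cite{Gaster} studied the resulting order on fractions by computing the corners of the McShane--Rivin stable norm ball \cite{MR}, and asked how often a Markov number $m$ can repeat. Doan--Li--Nguyen \cite{DLN} have since obtained the bound $O((\log\log m)^2)$; see also \cite{GMS}.

This paper concerns the uniqueness question at irrational slopes. Let
\[
A=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad B=\begin{pmatrix}1&2\\2&5\end{pmatrix}.
\]
Attach the word $A$ to $0/1$ and the word $B$ to $1/1$. If the left and right ends of a Farey interval carry the \emph{pair} of words $(U,V)$, attach $UV$ to its mediant. The word $W$ at $p/q$ has $q$ letters, and as a matrix it has trace $3m_{p/q}$ \cite{Aigner,Bombieri}.

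For an infinite word $w$, let $\zeta(w)=[0;c_1,c_2,\ldots]$ be the continued fraction obtained by writing $1,1$ for each $A$ and $2,2$ for each $B$. Thus $\zeta(Gw)=G(\zeta(w))$, where matrices act as M\"obius maps. The number $\zeta(W^\infty)$ is a root of a Markov form of discriminant $9m_{p/q}^2-4$. So MUC says that the slope can be recovered from an arithmetic invariant of this number.

An irrational $\theta\in(0,1)$ lies in a nested sequence of Farey intervals, whose pairs form the \emph{path} of $\theta$. The left words of these pairs converge to an infinite word $w_\theta$. An infinite word is \emph{Sturmian of slope $\theta$} if all its finite subwords occur in $w_\theta$. There are uncountably many such words for each $\theta$. The corresponding numbers are endpoints of leaves of the lamination of slope $\theta$ on the modular torus, and their Lagrange number is $3$.

Call $\theta$ \emph{tame} if, for some $C$, its partial quotients contain arbitrarily long runs of terms at most $C$. Almost every $\theta$ is tame.

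\begin{theorem}\label{thm:main}
Let $w_1,\ldots,w_k$ be Sturmian words with distinct irrational slopes $\theta_1,\ldots,\theta_k\in(0,1)$. Then $\zeta(w_1),\ldots,\zeta(w_k)$ are algebraically independent over $\bQ$ in each of the following cases:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $k=2$;
\item $w_i=w_{\theta_i}$ for every $i$;
\item every $\theta_i$ is tame.
\end{enumerate}
\end{theorem}

By (i), the slope of a Sturmian word $w$ is determined by the algebraic closure of $\bQ(\zeta(w))$ in $\mathbb C$.

Part (ii) concerns a classical Cantor set. Put $L_{p/q}=(9-4/m_{p/q}^2)^{1/2}$, and remove from $[\frac12,1]$ the open interval of length $3-L_{p/q}$ centered at each \emph{Markov fraction} $W(\infty)$. What remains consists of the quadratic endpoints of these intervals and the numbers $\zeta(w_\theta)$. This set describes simple geodesics leaving the cusp of the modular torus, and it has measure zero \cite{McShane}. It also appears in the Dr\'ezet--Le~Potier classification of stable bundles on $\mathbb P^2$; see \cite{CHW}. Adding up the removed lengths, as in \cite{GL}, gives $\zeta(w_\theta)=\frac{\sqrt5-1}2-\sum_{0<p/q<\theta}(3-L_{p/q})$.

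\begin{corollary}
As $\theta$ ranges over all irrational numbers in $(0,1)$, the sums
\[
\sum_{0<p/q<\theta}\left(3-\sqrt{9-4/m_{p/q}^2}\right)
\]
are algebraically independent.
\end{corollary}

Transcendence of Sturmian continued fractions is due to Allouche--Davison--Queff\'elec--Zamboni \cite{ADQZ}, and the transcendence of the points $\zeta(w_\theta)$ of the Cantor set appears in \cite{CHW}. We will use Bugeaud's form of the result \cite{Bugeaud}: a continued fraction which is not eventually periodic and has $O(n)$ distinct blocks of length $n$ is transcendental. This covers every Sturmian $\zeta(w)$. Slopes equivalent to the golden ratio give the Markoff extremal numbers of Roy \cite{Roy}. For Sturmian \emph{digit} expansions, algebraic independence has been studied through Hecke--Mahler series \cite{LvdP,Masser}.

The proof has two parts. The first is a more precise form of (iii).

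\begin{theorem}\label{thm:tame}
Let $w_1,\ldots,w_k$ be Sturmian words with distinct slopes, and suppose that the slope of $w_1$ is tame. Then $\zeta(w_1)$ is transcendental over $\bQ(\zeta(w_2),\ldots,\zeta(w_k))$.
\end{theorem}

This is proved by Mahler's method, with the moves of the Markov tree in place of monomial maps. For other slopes, the functions to which that method applies can degenerate to algebraic ones. We show instead that an algebraic relation forces many simple geodesics on different paths to have commensurable lengths. We cannot exclude a single such coincidence, since a failure of MUC would be one. But a sufficiently regular supply of them forces a relation between two corners of the stable norm ball, and that can be excluded.

To state this, write $v=(q,p)$ and $t_v=3m_{p/q}=\lambda_v+\lambda_v^{-1}$ with $\lambda_v>1$. Then $\ell(v)=\log\lambda_v$ is half the stable norm of $v$. For a Farey neighbor $u$ of $v$, let
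\[
\alpha(v,u)=\lim_{j\to\infty}t_{u+jv}\,\lambda_v^{-j}.
\]
The linear form with values $\log\lambda_v$ at $v$ and $\log\alpha(v,u)$ at $u$ defines one of the two tangent lines at the corner $v$. These are the lines computed in \cite{Gaster,Hines}.

\begin{proposition}\label{prop:corner}
Let $u$ and $u'$ be Farey parents of $v$ and $v'$. If $\alpha(v,u)^b\alpha(v',u')^{b'}$ is an algebraic unit for some integers $(b,b')\ne(0,0)$, then $v=v'$.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:main} does not prove MUC, and it does not bound the multiplicity of a Markov number. It also leaves the following open.
\end{remark}

\begin{problem}
Does the conclusion of Theorem~\ref{thm:main} hold for three or more arbitrary Sturmian words whose slopes are distinct and not tame?
\end{problem}

\section{Words and matrices along a path}

Throughout, $c$ denotes a small positive constant that may change from line to line. \emph{Height} means absolute logarithmic Weil height. \emph{Liouville's inequality} says that a nonzero algebraic number of degree at most $d$ and height at most $h$ has modulus between $e^{-dh}$ and $e^{dh}$. We also use Baker's theorem in the following form \cite{BW}. Let $\gamma_1,\ldots,\gamma_n$ be positive algebraic numbers of bounded degree and height at most $H\ge1$, and let $b_1,\ldots,b_n$ be integers of modulus at most $R\ge2$. Then
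\begin{equation}\label{eq:baker}
\sum b_i\log\gamma_i=0\qquad\text{or}\qquad \log\Big|\sum b_i\log\gamma_i\Big|\ge-O(H^n\log R).
\end{equation}

We take the following facts from \cite{Aigner,Bombieri}. The \emph{trace triple} $(\tr U,\tr V,\tr UV)$ of a pair lies on the surface
\[
\cS:\quad x^2+y^2+z^2=xyz,
\]
and different pairs have different unordered trace triples. For Farey neighbors $u,v$ we have $t_{u+v}\ge t_ut_v/2$ and $t_{u+v}\ge2\max(t_u,t_v)$. Also $\ell(q,p)\asymp q$. Two infinite words with the same first $N$ letters have values of $\zeta$ within $O(e^{-cN})$ of each other.

Every pair satisfies
\begin{equation}\label{eq:K}
V^{-1}UVU^{-1}=K:=\begin{pmatrix}-1&6\\0&-1\end{pmatrix},
\end{equation}
since this holds for $(A,B)$ and the left side is unchanged by the moves to $(U,UV)$ and $(UV,V)$. Take traces in $UVU^{-1}=VK$ and $V^{-1}UV=KU$. This shows that the traces of $U$ and $V$ are three times their lower left entries. The same holds for $U^{-1}V$, because $(U,U^{-1}V)$ also satisfies \eqref{eq:K}.

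Let $W$ be the word at $v$. Put $m=t_v/3$, $\mu=W(\infty)$, and $L=\sqrt{9-4/m^2}=3(\lambda_v^2-1)/(\lambda_v^2+1)$. Then
\begin{equation}\label{eq:W}
W(s)=\mu-\frac1{m^2(s-\mu+3)}.
\end{equation}
The fixed points of $W$, $WK$, and $KW$ are respectively
\begin{equation}\label{eq:fixed}
\mu-\tfrac32\pm\tfrac L2,\qquad \mu+\tfrac32\mp\tfrac L2,\qquad \mu-\tfrac92\mp\tfrac L2,
\end{equation}
where the upper sign gives the attracting one.

If $(U,V)$ lies on the path of $\theta$, then $w_\theta=w_{\theta'}(U,V)$, where $\theta'$ is the slope given by the remaining moves. Every Sturmian word $w$ of slope $\theta$ is a limit of shifts of $w_\theta$. It therefore has a \emph{decomposition}
\[
w=G\,w'(U,V),
\]
in which $G$ is a proper suffix of $U$ or $V$ and $w'$ is Sturmian of slope $\theta'$. By a diagonal argument, we choose these decompositions so that each refines the next along the path. See \cite[Ch.~2]{Lothaire} for background.

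Let $p_n/q_n$ be the convergents of $\theta$ and $a_n$ its partial quotients. Let $v_n=(q_n,p_n)$, with word $W_n$, and put $\lambda_n=\lambda_{v_n}$. We always take $n$ large. The words $W_{n-1}$ and $W_n$ form a pair on the path. So do the words at $v_{n+1}$ and $v_{n+1}+v_n$, which form the pair
\begin{equation}\label{eq:Pi}
\Pi_n=\begin{cases}(W_n^{a+1}W_{n-1},\ W_n^aW_{n-1})&\text{if }p_n/q_n<\theta,\\ (W_{n-1}W_n^a,\ W_{n-1}W_n^{a+1})&\text{if }p_n/q_n>\theta,\end{cases}\qquad a=a_{n+1}.
\end{equation}
Let $\xi_n$ be $\zeta(W_n^\infty)$ in the first case and $\zeta(W_{n-1}W_n^\infty)$ in the second. It is the attracting fixed point of $W_n$ or of $W_nK$, so \eqref{eq:fixed} and \eqref{eq:Pi} give the next lemma. A bar denotes Galois conjugation.

\begin{lemma}\label{lem:approx}
The number $\xi_n$ generates $\bQ(\lambda_n)$ and has height $O(q_n)$, and $|\xi_n-\bar\xi_n|\to3$. Every infinite concatenation $w$ of the words of $\Pi_n$, and in particular $w_\theta$, satisfies $\zeta(w)=\xi_n+O(e^{-cq_{n+1}})$.
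\end{lemma}

For a pair with trace triple $(x,y,z)$, put
\[
\tau=(\tau_1,\tau_2)=\Big(\frac1{x^2},\ 1-\frac z{xy}\Big).
\]
The equation of $\cS$ becomes $\tau_2(1-\tau_2)=x^{-2}+y^{-2}$. Hence $\tau$ is a dominant rational map from $\cS$ to the plane, and $|\tau|\ll x^{-2}+y^{-2}$ for every pair.

\begin{lemma}\label{lem:normal}
To each infinite word $w$ one can attach a series $f_w\in\bZ[[\tau_1,\tau_2]]$, convergent on a fixed neighborhood of $0$, so that
\[
\zeta(w(U,V))=U(\infty)+3f_w(\tau)
\]
for every pair with $\tau$ in this neighborhood. Uniformly, $f_w(\tau)=O(|\tau|)$, and $|f_w(\tau)-f_{w'}(\tau)|\le(C|\tau|)^N$ if $w$ and $w'$ share their first $N$ letters.
\end{lemma}

\begin{proof}
The lower left entry of $U^{-1}V$ is $(xy-z)/3$, which gives $V(\infty)=U(\infty)-3\tau_2$. By \eqref{eq:W}, conjugation by $s\mapsto U(\infty)+3s$ turns $U$ and $V$ into
\[
s\mapsto-\frac{\tau_1}{1+s},\qquad s\mapsto-\tau_2-\frac{\tau_2-\tau_2^2-\tau_1}{1+s+\tau_2}.
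\]
For small complex $\tau$, both maps and their derivatives are $O(|\tau|)$ on the disc $|s|\le\frac12$. Let $f_w$ be the limit of their compositions along $w$, evaluated at $s=0$.
\end{proof}

\section{Corner calculations}

Let $u,v$ be Farey neighbors, and write $t=t_v$, $\lambda=\lambda_v$, and $\alpha=\alpha(v,u)$. The traces $t_{u+jv}$ satisfy the linear recurrence with roots $\lambda^{\pm1}$. Together with the equation of $\cS$, this gives
\begin{equation}\label{eq:alpha}
t_{u+jv}=\alpha\lambda^j+\bar\alpha\lambda^{-j},\qquad \alpha\in\bQ(\lambda),\qquad \alpha\bar\alpha=\frac{t^2}{t^2-4}.
\end{equation}
This is an exact form of the twist asymptotics in \cite{Gaster}. Since $t_{u+v}\ge t_ut/2$, we have $\alpha\ge\bar\alpha$, so $\alpha\asymp t_u$. Substituting $t_u=\alpha+\bar\alpha$ in $\ell(u)=\log t_u-t_u^{-2}+O(t_u^{-4})$ yields
\begin{equation}\label{eq:ellu}
\ell(u)=\log\alpha+\frac4{(t^2-4)\alpha^2}+O(\alpha^{-4}).
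\end{equation}
Replacing $u$ by $u+v$ multiplies $\alpha$ by $\lambda$. Therefore
\begin{equation}\label{eq:defect}
\ell(u+v)-\ell(u)=\log\lambda-\frac4{(\lambda^2-1)\alpha^2}+O(\alpha^{-4}).
\end{equation}

Along the path of $\theta$, put
\[
\alpha_n=\alpha(v_n,v_{n-1}),\qquad \beta_n=\alpha(v_n,v_{n+1})=\lambda_n^{a_{n+1}}\alpha_n.
\]
Then $\lambda_n$ and $\alpha_n$ have height $O(q_n)$, while $\log\beta_n\asymp q_{n+1}$.

\begin{lemma}\label{lem:h}
There is a real linear form $h=h_\theta$ on $\bZ^2$ which agrees with $\ell$ at $v_{n+1}$ and at $v_{n+1}+v_n$ up to $O(\beta_n^{-3})$. It satisfies
\begin{equation}\label{eq:h}
h(v_n)=\log\lambda_n-\frac4{(\lambda_n^2-1)\beta_n^2}+O(\beta_n^{-3}),\qquad h(v_{n-1})=\log\alpha_n+O(\beta_n^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
For each pair on the path, take the linear form which agrees with $\ell$ at its two vectors $u,v$. Order these so that $t_u\ge t_v$. Then \eqref{eq:defect} gives $\ell(u+v)-\ell(u)-\ell(v)=O(t_{u+v}^{-2})$. So this form differs from the next one by $O(t_{u+v}^{-2}\log t_{u+v})$ in norm. The trace $t_{u+v}$ at least doubles at each step, so the forms converge to a limit $h$ with the same error bound.

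For the pair $\Pi_n$ we have $t_{u+v}\gg\beta_n^2$, which proves the first assertion. The formula for $h(v_n)$ now follows from \eqref{eq:defect}. The other formula follows from \eqref{eq:ellu} and $v_{n-1}=v_{n+1}-a_{n+1}v_n$.
\end{proof}

The second half of the next proof is a version of the ideal-theoretic approach to MUC in \cite{Baragar}.

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
Taking norms in \eqref{eq:alpha} gives
\[
\Big(\frac{t^2}{t^2-4}\Big)^b\Big(\frac{t'^2}{t'^2-4}\Big)^{b'}=1.
\]
In lowest terms, the numerator and denominator of each fraction differ by $1$ or $4$. So neither fraction is a perfect power, and it follows that $t=t'$ and $b'=-b$. Hence $\alpha(v,u)/\alpha(v',u')$ is a unit.

Let $y=t_u$ and $x=t_{v-u}$ be the traces of the two parents of $v$, and define $x',y'$ similarly. All four lie in $(0,t/2]$. We have $\alpha(v,u)=\nu/(\lambda-\lambda^{-1})$, where $\nu=\lambda y-x$ has norm $-t^2$. Since $\nu/\nu'$ is a unit, $t^2$ divides
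\[
\nu\bar\nu'-\bar\nu\nu'=(xy'-x'y)\sqrt{t^2-4}
\]
in the ring of algebraic integers. Let $t_0$ be the odd part of $t$. It is prime to $t^2-4$, so $t_0^2$ divides $xy'-x'y$. No Markov number is divisible by $4$, so $t_0^2\ge t^2/4>|xy'-x'y|$. Thus $(x,y)$ and $(x',y')$ are proportional, and they are equal because $\nu$ and $\nu'$ have the same norm. The two trace triples coincide, and therefore $v=v'$.
\end{proof}

\section{Zariski density along distinct paths}

The two moves on pairs act on $\cS$ by the automorphisms
\[
(x,y,z)\mapsto(x,z,xz-y),\qquad (x,y,z)\mapsto(z,y,yz-x).
\]
A composition in which both moves occur will be called \emph{hyperbolic}, since the corresponding matrix in $\mathrm{SL}(2,\bZ)$ is hyperbolic. By a theorem of \`El'-Huti \cite{EH} (see also \cite{CL}), the automorphism group of the complex surface $\cS$ is generated by the involution $z\mapsto xy-z$, the permutations of coordinates, and the changes of two signs. In particular it is countable.

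The next statement is an analogue of the results of Medvedev--Scanlon \cite{MS} for polynomials. For $l=1$ it is in \cite{CL}.

\begin{proposition}\label{prop:invariant}
Let $g=(g_1,\ldots,g_l)$ with each $g_i$ hyperbolic, and let $Z\subsetneq\cS^l$ be an irreducible $g$-invariant subvariety. Then either some coordinate $X_i\in\cS$ is constant on $Z$, or $X_i=\varphi(X_j)$ on $Z$ for some $i\ne j$ and some automorphism $\varphi$ of $\cS$.
\end{proposition}

\begin{proof}
\emph{Step 1: the images of a curve under the powers of $g_i$ have unbounded degree.}
Each primitive $v\in\bZ^2$ defines a regular trace function $t_v$ on $\cS$. For every basis $u,v$, the functions $t_{u\pm v}$ are the roots of $T^2-t_ut_vT+t_u^2+t_v^2$. Choose a branch at infinity of the curve, and let $d(v)\ge0$ be the order of the pole of $t_v$ along it. The Newton polygon of the quadratic gives
\[
\{d(u+v),\,d(u-v)\}=\{d(u)+d(v),\,|d(u)-d(v)|\}.
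\]
By induction over the Farey tessellation, $d$ is the absolute value of a nonzero integral linear form. The orbit of such a form under a hyperbolic matrix is unbounded. So the coordinates of $g_i^n$ have poles of unbounded order on the branch, and the claim follows.

\emph{Step 2: no product of copies of $\cS$ contains an invariant hypersurface.}
After passing to a power of $g$, we may assume that the hypersurface is irreducible. For some $i$, the projection that forgets the $i$th factor has a fiber in the hypersurface which is a curve. The images of this fiber under the powers of $g$ are again fibers, so they have bounded degree. This contradicts Step 1.

\emph{Step 3: the smooth locus $\cS\smallsetminus\{0\}$ is simply connected.}
Projection from $0$ identifies $\cS\cap\{xyz\ne0\}$ with the complement in $\mathbb P^2$ of the nodal curve $xyz(x^2+y^2+z^2)=0$. The complement of a nodal plane curve has abelian fundamental group \cite{Deligne}. Here the group is therefore $\bZ^3$. Small loops in $\cS\smallsetminus\{0\}$ around the curves $x=0$, $y=0$, and $z=0$ have the standard basis as their winding numbers under $(x,y,z)$. They consequently generate the group, and they are contractible in $\cS\smallsetminus\{0\}$.

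\emph{Step 4.}
Replace $Z$ by the closure of its projection to a minimal set of factors in which it is not dense. It now dominates every product of $l-1$ factors, so $\dim Z=2l-2$ by Step 2. If $l=1$, then $Z$ is a point.

Suppose that $l\ge2$, and normalize $\cS^{l-1}$ in the function field of $Z$. The branch divisor of this finite cover is invariant, so it is empty. By purity of the branch locus and Step 3, the cover has degree one. Thus $Z$ is the closure of the graph of a rational map $\cS^{l-1}\dashrightarrow\cS$. The polar divisor of this map is also invariant, hence empty. Since $\cS$ is normal, the map is a morphism.

The same argument applies with the first factor in place of the last. So, for fixed $X_2,\ldots,X_{l-1}$, the map $X_1\mapsto X_l$ is an automorphism of $\cS$. As there are only countably many automorphisms, it is independent of $X_2,\ldots,X_{l-1}$.
\end{proof}

A sequence of \emph{stretches} is a sequence of intervals $[H_r',H_r'']$ with $H_r'\to\infty$ and $H_r''/H_r'\to\infty$. A slope is \emph{absent} from the stretches if they contain none of its denominators $q_n$. It is \emph{active} if there is a $C$ such that every subinterval $[H,CH]$ contains one. A slope is tame exactly when it is active on some sequence of stretches.

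If a slope is not active, then it is absent from a sequence of substretches. Both properties pass to substretches. So, given finitely many slopes, \emph{we can always pass to substretches on which each slope is active or absent.}

Let $X_i(H)$ be the trace triple of the first pair on the path of $\theta_i$ for which $UV$ has at least $H$ letters.

\begin{proposition}\label{prop:dense}
Suppose that the distinct slopes $\theta_1,\ldots,\theta_l$ are active on a sequence of stretches. Then the points $X(H)=(X_1(H),\ldots,X_l(H))$, with $H$ in these stretches, are Zariski dense in $\cS^l$.
\end{proposition}

\begin{proof}
Suppose that their closure $Z$ is proper. As $H$ increases, $X(H)$ changes by a sequence of steps, each of which applies a move in some of the factors. Let $\Omega$ be the set of infinite sequences of steps all of whose prefixes occur inside arbitrarily late stretches. This set is nonempty, compact, and shift-invariant, so it contains a recurrent sequence $\omega$. Let $g^{(n)}$ be the composition of its first $n$ steps. Since the slopes are active, every component of $g^{(n)}$ is hyperbolic for large $n$.

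By the Noetherian property, there is an $n_0$ such that
\[
Z_\omega:=\bigcap_{n\ge0}(g^{(n)})^{-1}Z=\bigcap_{0\le n\le n_0}(g^{(n)})^{-1}Z.
\]
The definition of $\Omega$ shows that $Z_\omega$ contains $X(H)$ for arbitrarily large $H$. Choose a large $N$ such that the first $n_0$ steps of $\omega$ recur after step $N$. Then $g^{(N)}Z_\omega\subset Z_\omega$, and equality holds because $g^{(N)}$ is an automorphism. Some component of $Z_\omega$ contains $X(H)$ for arbitrarily large $H$, and it is invariant under a power of $g^{(N)}$.

Apply Proposition~\ref{prop:invariant} to this component. No $X_i$ is constant on it, because $X_i(H)\to\infty$. A relation $X_i(H)=\varphi(X_j(H))$ would keep the two triples at bounded distance in the Markov tree, by the description of the automorphisms. This is impossible, since distinct paths diverge.
\end{proof}

\section{Proof of Theorem~\ref{thm:tame}}

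The auxiliary function in the next proof follows Adamczewski--Faverjon \cite{AF}.

\begin{lemma}\label{lem:mahler}
Let $f=(f_1,\ldots,f_l)$ be convergent power series in $\tau=(\tau_1,\ldots,\tau_e)$ with rational coefficients, algebraically independent over $\bQ(\tau)$. Let $H_r\to\infty$, and let $\tau^{(r)}\in\bQ^e$ have height $O(H_r)$ and satisfy $|\tau^{(r)}|\le e^{-cH_r}$. Assume that each nonzero polynomial over $\bQ$ vanishes at only finitely many $\tau^{(r)}$. Then there are no nonzero integer polynomials $Q_r$, of bounded degree and with coefficients at most $e^{O(H_r)}$, such that
\[
H_r^{-1}\log|Q_r(f(\tau^{(r)}))|\to-\infty.
\]
\end{lemma}

\begin{proof}
Suppose otherwise. Let $a^{(r)}$ be the coefficient vector of $Q_r$, and put $\Lambda=\sum a_\nu f^\nu$ with indeterminate coefficients $a_\nu$. Pass to a subsequence along which each element of $\bQ[\tau,a]$ vanishes at $(\tau^{(r)},a^{(r)})$ either for all large $r$ or for no large $r$. The elements of the first kind form a prime ideal $\mathfrak p$. It meets $\bQ[\tau]$ only in $0$, and it does not contain every $a_\nu$. The field $F=\bQ(\tau,f)$ is purely transcendental over $\bQ(\tau)$. Hence $F[a]/\mathfrak pF[a]$ is a domain in which $\Lambda\ne0$.

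Let $d(\delta)$ be the dimension of the span in this domain of the monomials in $a$ of degree at most $\delta$. It is eventually polynomial in $\delta$, so $d(2\delta)\ll d(\delta)$. Choose monomial bases $\mathcal B_\delta\subset\mathcal B_{2\delta}$ for the two spans. Choose a nonzero $\Delta\in\bQ[\tau]$ which clears the denominators of the coordinates of all monomials of degree at most $2\delta$. Consider
\[
E=\sum_{j=0}^\delta P_j\Lambda^j,
\]
where each $P_j$ is a combination of $\mathcal B_\delta$ whose coefficients lie in $\bQ[\tau]$ and have degree at most $T$ in each variable. The coordinates of $\Delta E$ lie in $\bQ[\tau,f]$. Making them vanish to order $p$ at $\tau=0$ imposes at most $d(2\delta)p^e$ linear conditions on more than $\delta\,d(\delta)T^e$ unknowns. So there is a nonzero solution with $p\gg\delta^{1/e}T$, where the constant is independent of $\delta$ and $T$.

Let $j_0$ be least with $P_{j_0}\ne0$, and put $E'=\sum_{j\ge j_0}P_j\Lambda^{j-j_0}$. Multiplication by $\Lambda^{j_0}$ is injective. Therefore the coordinates of $\Delta E'$ are $F$-linear combinations of those of $\Delta E$, with coefficients depending only on $\delta$ and $j_0$. They are thus elements of $\bQ[\tau,f]$ vanishing to order at least $p-O_\delta(1)$.

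Evaluate $\Delta E'$ at $(\tau^{(r)},a^{(r)})$. The terms containing $\Lambda$ are negligible by assumption. So for large $r$ the nonzero rational number $\Delta P_{j_0}$ satisfies
\[
\log|\Delta P_{j_0}|\le(-c\delta^{1/e}T+O_\delta(1))H_r.
\]
Its height is at most $(CT+O_\delta(1))H_r$, with $C$ independent of $\delta$ and $T$. Taking first $\delta$ and then $T$ large contradicts Liouville's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Write $\zeta_i=\zeta(w_i)$. If the theorem fails, we may discard some words other than $w_1$ so that the $\zeta_i$ form a minimal dependent family. Let $P\ne0$ be an integer polynomial vanishing at it. Choose stretches on which $\theta_1$ is active and every other slope is active or absent. Let $I$ be the set of active indices.

Apply Proposition~\ref{prop:dense} to the middle thirds of the stretches, measured on a logarithmic scale. Every tail of this sequence gives a dense set. So we can choose $H_r\to\infty$ in the middle thirds such that each proper subvariety of $\cS^I$ defined over $\bQ$ contains only finitely many $X(H_r)$. Call a quantity \emph{negligible} if it is $O(e^{-CH_r})$ for every $C$.

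For $i\in I$, both words of the pair defining $X_i(H_r)$ have length $\asymp H_r$. Its parameter $\tau_i^{(r)}\in\bQ^2$ therefore has height $O(H_r)$ and size at most $e^{-cH_r}$. Decompose $w_i=G\,w_{i,r}(U,V)$. Along a subsequence, the slopes of the $w_{i,r}$ converge to an irrational number with bounded partial quotients, and the words converge to a Sturmian word $w_{i,\infty}$. Put $f_i=f_{w_{i,\infty}}$. By Lemma~\ref{lem:normal}, the difference
\[
\zeta_i-g_{i,r}\big(f_i(\tau_i^{(r)})\big),\qquad g_{i,r}(s)=G(U(\infty)+3s),
\]
is negligible. The M\"obius map $g_{i,r}$ has rational coefficients of height $O(H_r)$.

The values $f_i(\tau_i^{(r)})$ are transcendental, by Lemma~\ref{lem:normal} and Bugeaud's theorem. Since the points $\tau_i^{(r)}$ are Zariski dense, $f_i$ is a transcendental function. The $f_i$ involve disjoint sets of variables, so they are algebraically independent over the field of rational functions in all the variables.

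For $j\notin I$, there are consecutive denominators of $\theta_j$ with $q_n/H_r\to0$ and $q_{n+1}/H_r\to\infty$. By \eqref{eq:Pi}, the word $w_j$ begins with $GW_n^bW_{n-1}W_n^{a_{n+1}}$, where $G$ has fewer than $q_n$ letters. Along a subsequence, $bq_n/H_r$ either tends to infinity or stays bounded. Let $\eta_j$ be $\zeta(GW_n^\infty)$ in the first case and $\zeta(GW_n^bW_{n-1}W_n^\infty)$ in the second. Then $\eta_j$ is quadratic of height $O(H_r)$, and $\zeta_j-\eta_j$ is negligible.

In $P$, substitute $g_{i,r}(Y_i)$ for the $i$th variable when $i\in I$, and $\eta_j$ for the $j$th when $j\notin I$. The result is nonzero for large $r$, because the $\zeta_j$ with $j\notin I$ are algebraically independent and $\eta_j\to\zeta_j$. Multiply by its Galois conjugates and clear denominators. This gives polynomials $Q_r$ which contradict Lemma~\ref{lem:mahler}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

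Part (iii) follows from Theorem~\ref{thm:tame}. Suppose that (i) or (ii) fails, and take a minimal dependent family $\boldsymbol\zeta=(\zeta_1,\ldots,\zeta_k)$. Then $k\ge2$, and by Theorem~\ref{thm:tame} none of the slopes is tame. The ideal of rational relations is generated by one irreducible polynomial $P$, which involves every variable.

Fix a large constant $D$, and list the convergent denominators of all $k$ slopes in increasing order. A \emph{gap} is an interval $(H,H^+)$ between consecutive entries with $H^+\ge DH$. If some sequence of stretches met no gap, then one of the slopes would be active on substretches, and hence tame. So there are infinitely many gaps $(H_s,H_s^+)$, and
\begin{equation}\label{eq:gaps}
H_s^+\le H_{s+1}\ll_D H_s^+.
\end{equation}

At a gap, each slope has a \emph{current} convergent $v_n$, with $q_n\le H$ and $q_{n+1}\ge H^+$, and a current field $\bQ(\lambda_n)$. We discard finitely many gaps whenever necessary. In particular, the current convergents of different slopes are distinct. A gap is \emph{matched} if every slope shares its current field with another slope. It is \emph{wide} if $H^+\ge H^{125}$. We will contradict the following proposition.

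\begin{proposition}\label{prop:matched}
If $D$ is large, then either infinitely many wide gaps are unmatched, or there are arbitrarily long runs of consecutive unmatched gaps.
\end{proposition}

We need an elementary observation.

\begin{lemma}\label{lem:chain}
Let $\Phi$ be a real linear form on $\bZ^d$. There are no vectors $r_0,\ldots,r_d$, with entries of modulus at most $R$, such that $0<|\Phi(r_{j+1})|<|\Phi(r_j)|/((d+1)!\,R^d)$ for all $j$.
\end{lemma}

\begin{proof}
By Cramer's rule, the vectors satisfy a nontrivial relation with integer coefficients of modulus at most $d!\,R^d$. After applying $\Phi$, its first nonzero term would exceed the sum of the others.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matched}]
Suppose that all late wide gaps are matched and that matched gaps occur with bounded spacing. Let $\Phi=h_{\theta_1}\oplus\cdots\oplus h_{\theta_k}$, a linear form on $\bZ^{2k}$.

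Suppose that $\theta_i$ and $\theta_j$ have the same current field at a gap $(H,H^+)$. Let $v,\lambda,\alpha,\beta$ be the current values of $v_n,\lambda_n,\alpha_n,\beta_n$ for $\theta_i$, and use primes for $\theta_j$. Both $\lambda$ and $\lambda'$ are powers of the fundamental unit. So $N\log\lambda=N'\log\lambda'$ for some positive integers $N,N'\ll H$. Let $r\in\bZ^{2k}$ have $Nv$ in position $i$, $-N'v'$ in position $j$, and zeros elsewhere. Its entries are $O(H^2)$, and \eqref{eq:h} gives
\begin{equation}\label{eq:Phi}
\Phi(r)=\frac{4N'}{(\lambda'^2-1)\beta'^2}\big(1+O(e^{-cH^+})\big)-\frac{4N}{(\lambda^2-1)\beta^2}\big(1+O(e^{-cH^+})\big)=O(e^{-cH^+}).
\end{equation}

\emph{Case 1: there are infinitely many wide gaps.}
Take a late wide gap $(H,H^+)$, and let $\theta_i$ have $H^+$ as a denominator. The gaps between this one and the next matched gap are bounded in number, and none is wide. By \eqref{eq:gaps}, that matched gap starts below $(H^+)^{O(1)}$. Form the vector $r$ there, using $\theta_i$ and a partner $\theta_j$. Its entries are at most $(H^+)^{O(1)}$, and $\Phi(r)=O(e^{-cH^+})$.

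Express each of the two nonzero components of $r$ in the basis $v_n,v_{n-1}$ which is current for its slope at the \emph{wide} gap. With the data of that gap, \eqref{eq:h} gives
\[
b_1\log\lambda+b_2\log\alpha+b_3\log\lambda'+b_4\log\alpha'=O(e^{-cH^+}),
\]
with integer coefficients of size at most $(H^+)^{O(1)}$. Here $b_2\ne0$, because the current convergent of $\theta_i$ has changed between the two gaps. The four algebraic numbers have height $O(H)$ and $H^+\ge H^{125}$. So the left side vanishes, by \eqref{eq:baker}. Proposition~\ref{prop:corner} gives $v=v'$, a contradiction.

\emph{Case 2: there are finitely many wide gaps.}
At each late matched gap, form $r$ using a slope $\theta_i$ which has $H^+$ as a denominator. We claim that
\begin{equation}\label{eq:lower}
|\Phi(r)|\ge\beta^{-3}\ge e^{-O(H^+)}.
\end{equation}
If not, then \eqref{eq:Phi} shows that
\[
\rho=\frac{N(\lambda'^2-1)\beta'^2}{N'(\lambda^2-1)\beta^2}=1+O(e^{-cH^+}).
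\]
Now $\rho$ is the product of a number of height $O(H)$ and a positive unit $\varepsilon$ of the common quadratic field. Since $\rho$ is close to $1$, we have $|\log\varepsilon|\ll H$. Thus $\varepsilon$ and $\rho$ have height $O(H)$. For large $D$, Liouville's inequality forces $\rho=1$.

By \eqref{eq:alpha}, the norm of $(\lambda^2-1)\beta^2$ is $-t^4/(t^2-4)$, where $t=t_v$. Taking the norm of $\rho$ and using $N\log\lambda=N'\log\lambda'$, we find
\[
\frac{t^4(\log\lambda)^2}{t^2-4}=\frac{t'^4(\log\lambda')^2}{t'^2-4}.
\]
The left side is strictly increasing for $t\ge3$. Hence $t=t'$, $N=N'$, and $\beta=\beta'$. So $\alpha/\alpha'$ is a unit, and Proposition~\ref{prop:corner} again gives the contradiction $v=v'$. This proves \eqref{eq:lower}.

Choose $2k+1$ late matched gaps whose successive indices differ by at least $s_0$ and at most $s_0+O(1)$. Since $H_{s+1}\le H_s^{126}$, the entries of all their vectors are bounded by a fixed power of the first value of $H$. From one chosen gap to the next, $H^+$ grows by a factor of at least $D^{s_0}$. For large fixed $s_0$, the bounds \eqref{eq:Phi} and \eqref{eq:lower} contradict Lemma~\ref{lem:chain}.
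\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We show that every late gap is matched, contrary to Proposition~\ref{prop:matched}. Let $\boldsymbol\xi$ be the vector of current approximations from Lemma~\ref{lem:approx}. Then $P(\boldsymbol\xi)$ has degree at most $2^k$, height $O(H)$, and size $O(e^{-cH^+})$. For large $D$ it is zero.

Suppose that for infinitely many gaps the current field of $\theta_i$ differs from all the others. The Galois group of the compositum acts on the $k$ quadratic fields through a subgroup $\Sigma\subset\{\pm1\}^k$. Pass to a subsequence on which $\Sigma$ is constant and conjugation moves the $j$th entry of $\boldsymbol\xi$ by $3\epsilon_j+o(1)$, with fixed signs $\epsilon_j$. Conjugating $P(\boldsymbol\xi)=0$ and taking limits gives
\[
P(\boldsymbol\zeta+u_\sigma)=0,\qquad u_\sigma=\big(\tfrac32\epsilon_j(1-\sigma_j)\big)_{j=1}^k,\qquad\sigma\in\Sigma.
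\]
So $P(Y+u_\sigma)$ is a multiple of $P(Y)$, and comparing leading terms shows that the two are equal. It follows that $P$ is invariant under translation by the real span of the $u_\sigma$.

The character $\sigma_i$ is nontrivial and differs from every other $\sigma_j$. By orthogonality, $\sum_\sigma\sigma_iu_\sigma$ is a nonzero multiple of the $i$th coordinate vector. Thus $P$ does not involve its $i$th variable, a contradiction.
\end{proof}

For a general Sturmian word, conjugation need not act on the approximations as a translation. When $k=2$, the exact size of the approximation error can be used instead.

\begin{lemma}\label{lem:error}
Let $w$ be Sturmian of slope $\theta$. There is a constant $C_w$ with the following property. Suppose that the decomposition of $w$ into $W_n$ and $W_{n-1}$ begins $GW_n^bW_{n-1}$, where the displayed $W_{n-1}$ is its first or second complete occurrence. Put $N=bq_n$ and $\xi=\zeta(GW_n^\infty)$. Suppose that $GW_n$ has $O(T)$ letters and that $N/T$ is sufficiently large. Then
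\begin{align}
\zeta(w)-\xi&=\kappa\lambda_n^{-2b}\big(1+O(e^{-cN})\big),\label{eq:error1}\\
\log|\zeta(w)-\xi|&=C_w-2h_\theta(y)-\log(1-\lambda_n^{-2})+O(e^{-cN}),\label{eq:error2}
\end{align}
where $\kappa\in\bQ(\lambda_n)^\times$ has height $O(T)$ and $y\in\bZ^2$ has size $O(N)$.
\end{lemma}

\begin{proof}
For a matrix $Z$ put $J(Z,s)=Z_{21}s+Z_{22}$. If $p_n/q_n>\theta$, let $Z=GW_n^b$, $G'=G$, and $M=W_n$. Otherwise let $Z=GW_n^bW_{n-1}$, $G'=GW_{n-1}$, and $M=KW_n$. In both cases $Z=G'M^b$ as a matrix, by \eqref{eq:K}. By \eqref{eq:Pi}, we have $w=Zw'$, where $w'$ is a concatenation of the words of $\Pi_n$. So $s=\zeta(w')$ equals $\xi_n+O(e^{-cq_{n+1}})$. Note that $N\ll q_{n+1}$.

Let $\eta$ be the attracting fixed point of $M$. Then $\xi=Z(\eta)$, and
\[
\zeta(w)-\xi=\frac{s-\eta}{J(Z,s)J(Z,\eta)},\qquad J(Z,\eta)=J(G',\eta)\lambda_n^b.
\]
The maps $A^{-1}$ and $B^{-1}$ uniformly contract the negative half-line in its projective metric, so $Z^{-1}(\infty)=\bar\eta+O(e^{-cN})$. Hence
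\[
\frac{J(Z,s)}{J(Z,\eta)}=\frac{\xi_n-\bar\eta}{\eta-\bar\eta}\big(1+O(e^{-cN})\big).
\]
By \eqref{eq:fixed}, we have $\xi_n-\bar\eta=3$ and $|\eta-\bar\eta|=L$, while $\xi_n-\eta$ is $3-L$ in the first case and $3+L$ in the second. This gives \eqref{eq:error1}, and also
\[
|\zeta(w)-\xi|=\frac{6\lambda_n^{-2\epsilon}}{(1-\lambda_n^{-2})J(Z,s)^2}\big(1+O(e^{-cN})\big),\qquad\epsilon\in\{0,1\}.
\]

For any factorization $w=Zw'$, put $\psi(Z)=\log J(Z,\zeta(w'))-h_\theta([Z])$, where $[Z]\in\bZ^2$ records the length of $Z$ and its number of letters $B$. Our prefix $Z$ ends at one of the first three cuts of the decomposition by $\Pi_n$. To prove \eqref{eq:error2}, it suffices to show that $\psi$ is a constant plus $O(e^{-cq_{n+1}})$ at these cuts.

By Lemma~\ref{lem:normal}, all concatenations of the words of $\Pi_n$ have values within $O(e^{-cq_{n+1}})$ of each other. Let $Y$ be one of the two words, and let $s'$ be such a value. Since $Y$ contracts $[0,1]$ towards its fixed point,
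\[
\log J(Y^l,s')=l\,\ell([Y])+O(e^{-cq_{n+1}})
\]
uniformly in $l$. By Lemma~\ref{lem:h}, we may replace $\ell$ by $h_\theta$ here if $l=1$, or if $Y=W_{n+1}$ and $l\le a_{n+2}$. A bounded number of such blocks separates each of the first three cuts for $\Pi_n$ from the first cut for $\Pi_{n+1}$. So $\psi$ changes by $O(e^{-cq_{n+1}})$ between them. Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Consider a late gap $(H,H^+)$. For $i=1,2$, decompose $w_i$ into its current words $W_n,W_{n-1}$, and let $e_i$ be the position of the first complete $W_{n-1}$. Choose an interval $(T,T^+)\subset(H,H^+)$ which avoids $e_1$ and $e_2$ and has $T^+\ge D^{1/3}T$. If the gap is wide, choose it with $T^+\ge T^5$.

Apply Lemma~\ref{lem:error} to $w_i$, using the first occurrence of $W_{n-1}$ if $e_i\ge T^+$ and the second if $e_i\le T$. Denote the resulting data by $\xi_{(i)},\lambda_{(i)},b_i,N_i,y_i$. Then $\xi_{(i)}$ has height $O(T)$ and $N_i\gg T^+$. For large $D$, Liouville's inequality gives $P(\xi_{(1)},\xi_{(2)})=0$.

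Neither partial derivative of $P$ vanishes at $\boldsymbol\zeta$. With $N=\min(N_1,N_2)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac{\zeta_2-\xi_{(2)}}{\zeta_1-\xi_{(1)}}=-\frac{\partial_1P}{\partial_2P}\big(1+O(e^{-cN})\big),
\end{equation}
where the derivatives may be evaluated at either $\boldsymbol\zeta$ or $(\xi_{(1)},\xi_{(2)})$. It follows that $N_1\asymp N_2$. Since $H^+$ is the next denominator of one of the slopes,
\begin{equation}\label{eq:N}
D^{1/3}H\ll N_1\asymp N_2\ll H^+,
\end{equation}
with constants independent of $D$.

\emph{Late wide gaps are matched.}
By \eqref{eq:error1} and \eqref{eq:taylor}, there is a $\kappa$ of height $O(T)$ in the compositum of the two fields such that
\[
\kappa\lambda_{(1)}^{2b_1}\lambda_{(2)}^{-2b_2}=1+O(e^{-cN}).
\]
For a wide gap we have $N\gg T^5$, so the left side equals $1$ by \eqref{eq:baker}. If the fields were different, we could apply the automorphism which inverts $\lambda_{(1)}$ and fixes $\lambda_{(2)}$. Dividing the two equations would give $\lambda_{(1)}^{4b_1}\le e^{O(T)}$, which is false.

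\emph{Runs of unmatched gaps have bounded length.}
First, both current denominators at gap $s+3$ are at least $H_s^+$. Otherwise one slope would keep the same current convergent through gaps $s,\ldots,s+3$. Using the second occurrence of $W_{n-1}$ would then give $N_i\gg H_{s+3}^+$, which \eqref{eq:N} forbids at gaps $s$ and $s+1$. So the first occurrence is used at both, and $N_i$ is the same at both. This gives $D^{1/3}H_{s+1}\ll H_s^+$, which is false for large $D$.

Next, \eqref{eq:error2} and \eqref{eq:taylor} provide a fixed real linear form $\Psi$ on $\bZ^5$ such that
\[
\Psi(y_1,y_2,1)=\log(1-\lambda_{(1)}^{-2})-\log(1-\lambda_{(2)}^{-2})+O(e^{-cN}).
\]
If gap $s$ is unmatched, then $\lambda_{(1)}\ne\lambda_{(2)}$. Liouville's inequality, \eqref{eq:N}, and the preceding paragraph give
\[
e^{-O(H_s)}\le|\Psi(y_1,y_2,1)|\ll e^{-cH_{s-3}^+}.
\]
In a long late run of unmatched gaps none is wide, so $H_{s+1}\le H_s^{126}$ along it. Six gaps from the run, with a sufficiently large fixed spacing, then contradict Lemma~\ref{lem:chain}.

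These two conclusions contradict Proposition~\ref{prop:matched}.
\end{proof}

\end{document}
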